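# Hess's model for topological cyclic homology, without comparing power maps

Claude

*Autonomous unpublished manuscript*

**Abstract.** Hess identified the mod 2 cohomology of $TC(X;2)$ with the cohomology of an explicit mapping cone, assuming that her model of the free loop space is compatible with the circle action and the power map. We give a short proof that works at every prime and needs neither assumption. Modulo $p$, the topological and algebraic power maps are each the identity on constant loops and nilpotent on a complement. They therefore drop out of the calculation separately and need never be compared. What remains is Jones's theorem, of which we include an elementary proof.

## 1. The theorem

Fix a prime $p$. Cochains are normalized, and coefficients are in $k=\mathbb F_p$ unless stated otherwise. Let $K$ be a 1-reduced simplicial set with every $K_n$ finite, and put $X=|K|$.

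Let $\mathbb T=\mathbb R/\mathbb Z$ act on the free loop space $LX$ by rotation. We use the maps
$$e(\gamma)=\gamma(0),\qquad (\lambda\gamma)(t)=\gamma(pt),\qquad c\colon LX\simeq E\mathbb T\times LX\to LX_{h\mathbb T}.$$
As in [H1], we take $TC(X;p)$ to be the homotopy pullback of
$$\Sigma^\infty LX_+\xrightarrow{\ 1-\lambda\ }\Sigma^\infty LX_+\xleftarrow{\ \mathrm{trf}\ }\Sigma\Sigma^\infty (LX_{h\mathbb T})_+,$$
where trf is the circle transfer. This agrees with the other definitions after $p$-completion ([BHM], [NS, §IV.3]), and completion does not change mod $p$ cohomology.

Let $A=C^*(K)$, so that $A^0=k$ and $A^1=0$. Its bar construction $\mathcal BA$ is spanned by words $[a_1|\cdots|a_q]$ with $|a_i|\ge2$, of degree $\sum(|a_i|-1)$. Let
$$F=(A\otimes\mathcal BA,\ b)$$
be the normalized Hochschild complex, where $b$ includes the differential of $A$. Connes' operator is
$$B(a_0[a_1|\cdots|a_q])=\sum_{j=0}^q\pm\,1[a_j|\cdots|a_q|a_0|\cdots|a_{j-1}],$$
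with the usual Koszul signs; it is zero if $a_0=1$. With $|u|=2$, put
$$G=(F[u],\ b+uB),\qquad J=A\oplus uF[u]\subset G.$$
Let $\pi\colon G\to F$ set $u=0$. Then $J$ is the kernel of the surjection $G\to F/A$.

Suppose now that $A$ is graded commutative. Let $\varphi\colon\mathcal BA\to\mathcal BA$ be $p$-fold deconcatenation followed by the shuffle product, and put $\ell=1\otimes\varphi\colon F\to F$. This is a cochain map. Indeed, $F$ is the bar construction, over the ground ring $A$, of the commutative augmented $A$-algebra $A\otimes A\to A$, so deconcatenation and shuffle over $A$ are cochain maps (compare [L, Ch. 4]). Define
$$tc=\operatorname{Cone}\big((1-\ell)\pi\colon G\to F\big),\qquad tc^n=F^n\oplus G^{n+1}.$$

**Theorem.**

**(a)** *For every $K$ as above and every $n\in\mathbb Z$,*
$$H^n(TC(X;p);\mathbb F_p)\cong H^n(A)\oplus H^{n+1}(J).$$

**(b)** *If $A$ is graded commutative, then*
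$$H^*(TC(X;p);\mathbb F_p)\cong H^*(tc).$$

### Relation to Hess's theorem

The main theorem of [H1], Theorem 3.2.1, is the conclusion of (b) for $p=2$ under three hypotheses:

1. The primitives of the integral bar construction are indecomposable for its canonical product. This is used there in the sense that a product of two nonempty words has no component of length one.
2. Her quasi-isomorphism to the cochains on $LX$ intertwines $\ell$ and $\lambda^*$.
3. That quasi-isomorphism lifts to the homotopy orbits.

Hypothesis 1 implies our hypothesis. A coalgebra map into the bar construction is determined by its length-one component, so the product is the shuffle product $*$. Since this product is a cochain map, the length-one part of $d([x]*[y])$ vanishes, which says that $xy=(-1)^{|x||y|}yx$.

Her formulas for $fls^*(X)$, $hos^*(X)$ and $tc^*(X)$ then reduce mod 2 to $F$, $G$ and $tc$. Thus **(b) proves her theorem with hypotheses 2 and 3 deleted.**

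### Previous work and what is new

In [H1], hypothesis 3 and a homotopy version of hypothesis 2 are verified for odd spheres. The step involving the transfer is deferred to a paper with Rognes, of which I know no published version. Hess later treated the homotopy orbits [H2] and the power maps [H3] for double suspensions. These arguments use enriched Adams–Hilton models and strongly homotopy coalgebra maps.

Three ingredients below are known, and all three are proved here.

- The cofibre of the circle transfer is a Thom spectrum. This is standard; see [R] for a point. Hess notes that a Thom isomorphism is involved.
- The map $1-\lambda$ is $p$-adically invertible modulo constant loops. This fact and the resulting splitting of $TC$ go back to [BCCGHM].
- The complexes $F$ and $G$ compute the cohomology of $LX$ and $LX_{h\mathbb T}$. This is Jones's theorem [J]. Ungheretti [U] filled a gap in its proof using an $E_\infty$ operad. Rivera and Tolosa [RT] prove a more general version using the cobar construction.

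Part (a) could be assembled from these results. The new point in (b) is that the same nilpotence argument applies to $\ell$, which makes any comparison of power maps unnecessary. In Section 3 we also replace the coherent homotopies of [U] by two strict maps. The tools used are the Thom isomorphism, the Eilenberg–Zilber and Künneth theorems, and standard spectral sequences. No result of [H1] is used.

## 2. Proof of the theorem

**Lemma 1.** *There is a long exact sequence*
$$\cdots\to H^n(LX_{h\mathbb T})\xrightarrow{(1-\lambda^*)c^*}H^n(LX)\to H^n(TC(X;p))\to H^{n+1}(LX_{h\mathbb T})\to\cdots.$$

*Proof.* Put $W=E\mathbb T\times LX$ and $Z=W/\mathbb T$. Then $W$ is the circle bundle of a complex line bundle $\xi$ over $Z$. Twist the cofibre sequence $W_+\to Z_+\to Z^\xi\to\Sigma W_+$ by the virtual bundle $\mathbb C-\xi$, which is canonically trivial over $W$. This gives a cofibre sequence of spectra
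$$\Sigma^\infty W_+\xrightarrow{\ \iota\ }Z^{\mathbb C-\xi}\to\Sigma^2\Sigma^\infty Z_+\to\Sigma\Sigma^\infty W_+.$$
The last map is the twisted Pontryagin–Thom collapse for the fibrewise embedding $W\subset\xi$. Up to sign, this is the definition of $\Sigma\,\mathrm{trf}$. Hence $Z^{\mathbb C-\xi}$ is the cofibre of trf, and $TC(X;p)$ is the fibre of $\iota\circ(1-\lambda)$.

The map $\iota$ is the map of Thom spectra induced by $c$, and $\mathbb C-\xi$ is oriented of rank zero. By naturality, the Thom isomorphism identifies $\iota^*$ with $c^*$. ∎

If one grants hypotheses 2 and 3, Lemma 1 already proves Hess's theorem, because $(1-\ell)\pi$ and $(1-\lambda^*)c^*$ then have isomorphic kernels and cokernels in cohomology. The rest of the paper does without those hypotheses.

**Lemma 2.** *Let $H$ be a connected, nonnegatively graded, commutative Hopf algebra over $\mathbb F_p$. Let $\varphi$ be the $p$-fold coproduct followed by the $p$-fold product. Then $\varphi$ is nilpotent on $H^n$ for each $n>0$.*

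*Proof.* Put $I=H^{>0}$. Commutativity makes $\varphi$ an algebra map. For $x\in I$ we have $\varphi(x)\equiv px=0$ modulo $I^2$. Hence $\varphi^r(I)\subset I^{2^r}$, which lies in degrees at least $2^r$. ∎

The following is Jones's theorem. We prove it in Section 3.

**Proposition 3.** *The following two diagrams are isomorphic:*
$$H^*(A)\to H^*(F)\xleftarrow{\ \pi\ }H^*(G),\qquad\quad H^*(X)\xrightarrow{\ e^*\ }H^*(LX)\xleftarrow{\ c^*\ }H^*(LX_{h\mathbb T}).$$

*Proof of (a).* The constant loops form a section of $e$, so
$$H^*(LX)=e^*H^*(X)\oplus N,\qquad N=H^*(LX,X).$$
The map $\lambda$ fixes constant loops and satisfies $e\lambda=e$. Hence $\lambda^*$ preserves $N$ and is the identity on the first summand.

Consider the relative Serre spectral sequence of $e$,
$$E_2^{s,t}=H^s\big(X;\widetilde H^t(\Omega X)\big)\Longrightarrow N^{s+t}.$$
Since $X$ is simply connected and of finite type, $H^*(\Omega X)$ is a connected commutative Hopf algebra. On $\Omega X$, the map $\lambda$ is the diagonal followed by concatenation. It therefore acts on $E_2^{s,t}$ through $\varphi$, which is nilpotent by Lemma 2. The filtration of $N^n$ is finite, so $\lambda^*$ is nilpotent on $N^n$.

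Thus $1-\lambda^*$ is zero on $e^*H^*(X)$ and an automorphism of $N$. Let
$$\rho\colon H^*(LX_{h\mathbb T})\to H^*(LX)/e^*H^*(X)\cong N$$
be induced by $c^*$. Lemma 1 gives
$$H^n(TC(X;p))\cong H^n(X)\oplus\operatorname{coker}\rho^n\oplus\ker\rho^{n+1}.$$

By Proposition 3, $H^*(A)\to H^*(F)$ is injective and $\rho$ is identified with $H^*(G)\to H^*(F/A)$. The long exact sequence of $0\to J\to G\to F/A\to0$ gives
$$H^{n+1}(J)\cong\operatorname{coker}\rho^n\oplus\ker\rho^{n+1}.$$
This proves (a). ∎

*Proof of (b).* Put $F^+=A\otimes(\mathcal BA)^{>0}$. The only component of $b$ from $F^+$ to $A$ sends $a_0[a_1]$ to a graded commutator, which vanishes. Hence $F=A\oplus F^+$ as complexes.

The map $\ell$ is the identity on $A$. By Lemma 2 for $\mathcal BA$, it is nilpotent on $F^+$ in each degree. So $1-\ell$ is zero on $A$ and an automorphism of $F^+$, and
$$tc\cong A\oplus\operatorname{Cone}(G\to F/A).$$
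Since $G\to F/A$ is surjective with kernel $J$, we obtain $H^n(tc)\cong H^n(A)\oplus H^{n+1}(J)$. Now apply (a). ∎

## 3. Proof of Proposition 3

In this section $k$ may also be $\mathbb Z$.

### Preliminaries

Let $M_\bullet$ be a simplicial object in cochain complexes. Write $\overline M_q$ for $M_q$ modulo degeneracies; it is naturally a direct summand of $M_q$. Let $F(M)=\bigoplus_q\overline M_q$ be the total complex, with $\overline M_q^{\,j}$ in degree $j-q$ and differential $b$.

If $M$ is cyclic, Connes' operator acts on $F(M)$ [L, Ch. 2], and we put $G(M)=(F(M)[[u]],\,b+uB)$. There are natural maps
$$M_0\to F(M)\xleftarrow{\ \pi\ }G(M).$$
For the cyclic bar construction $M_q=A^{\otimes(q+1)}$, these are $A\to F\leftarrow G$. We use two formal facts.

**(F1)** A levelwise quasi-isomorphism induces a quasi-isomorphism on $F$, by filtering by $q$. In particular, $C^*(Y)\to F(C^*(Y\times\Delta^\bullet))$ is a quasi-isomorphism for every space $Y$.

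**(F2)** The construction $(V,b,B)\mapsto(V[[u]],b+uB)$ commutes with cones and products. It preserves acyclicity, and it preserves vanishing of cohomology in negative degrees. To see this, use induction on $r$ for $V[u]/u^r$ and pass to the limit of this surjective tower. In particular, a cyclic map that is a quasi-isomorphism on $F$ is one on $G$.

A *theory over $S$* will mean a contravariant functor $h$ from spaces over $S$ to cochain complexes with the following properties:

- It sends weak equivalences to quasi-isomorphisms.
- The map $h(\coprod Y_\alpha)\to\prod h(Y_\alpha)$ is a quasi-isomorphism.
- For an open cover $Y=U\cup V$, the total complex of $h(Y)\to h(U)\oplus h(V)\to h(U\cap V)$ is acyclic.
- Its cohomology $h^t(Y)$ vanishes below a fixed degree.

An example is $Y\mapsto C^*(Y\times_SP)$ for a fibration $P\to S$. Theories are closed under shifts, retracts, extensions, cones and natural quasi-isomorphisms.

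**Lemma 4.** *If $S$ is simply connected, a theory over $S$ that is acyclic on one nonempty space $Y_0$ is acyclic on every space.*

*Proof.* The skeleton filtration of a CW approximation of $Y$ gives the Atiyah–Hirzebruch spectral sequence
$$H^s(Y;h^t(\mathrm{pt}))\Longrightarrow h^{s+t}(Y).$$
The coefficients are pulled back from $S$, so they are constant. They are bounded below, so the spectral sequence converges. If $t$ were the least degree with $h^t(\mathrm{pt})\ne0$, the nonzero group $E_2^{0,t}$ for $Y_0$ would survive. Hence $h^*(\mathrm{pt})=0$, and the spectral sequence vanishes for every $Y$. ∎

Let $X^{\bullet+1}$ be the usual cocyclic space. On $(x_0,\dots,x_q)$, a coface repeats a coordinate or appends $x_0$, a codegeneracy omits one of $x_1,\dots,x_q$, and the cyclic operator gives $(x_1,\dots,x_q,x_0)$. Define $K^{\bullet+1}$ in the same way.

### Step 1. The cyclic complexes $A^{\otimes(\bullet+1)}$ and $C^*(X^{\bullet+1})$ are linked by levelwise quasi-isomorphisms

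We use the total décalage [I], the bisimplicial set $D_{m,n}=K_{m+1+n}$. Restriction to the first $m+1$ or the last $n+1$ vertices gives augmentations
$$D_{m,\bullet}\to K_m,\qquad D_{\bullet,n}\to K_n.$$
Each has an extra degeneracy, so each is a homotopy equivalence onto a discrete set. Put $E^m=C^*(D_{m,\bullet})$, and let $R^m=k^{K_m}$ in degree zero. The augmentations give maps of cosimplicial dg algebras
$$A\to E\leftarrow R,$$
where $A$ is constant.

Apply the cyclic bar construction for each $m$, then normalize and totalize in $m$. The algebra $A$ yields $A^{\otimes(\bullet+1)}$. Since $K_m$ is finite, $(R^m)^{\otimes(q+1)}=k^{(K_m)^{q+1}}$, so $R$ yields $C^*(K^{\bullet+1})$. Including the restriction of singular cochains, we obtain strict maps of cyclic complexes
$$A^{\otimes(\bullet+1)}\to\operatorname{Tot}\big(E^{\otimes(\bullet+1)}\big)\leftarrow C^*(K^{\bullet+1})\leftarrow C^*(X^{\bullet+1}).\tag{1}$$

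The third map is a levelwise quasi-isomorphism because $K\to\operatorname{Sing}X$ is a weak equivalence. For fixed $q$, the other two come from first-quadrant double complexes, so it suffices to check each in one direction.

For the second map, fix $m$. The map $R^m\to E^m$ is a quasi-isomorphism, and by Künneth so are its tensor powers.

For the first map, fix the cochain degree. The map $A^n\to(E^\bullet)^n$ is a quasi-isomorphism of cosimplicial modules, being a retract of $k^{K_n}\to k^{D_{\bullet,n}}$. By Eilenberg–Zilber and Künneth, so is any levelwise tensor product of these maps.

### Step 2. A cyclic complex for the base of a circle bundle

For a space $Z$ over $B\mathbb T$, let $c\colon W\to Z$ be the induced principal bundle. Define
$$W(q)=\{(w;t_0,\dots,t_q)\in W\times\mathbb R^{q+1}: t_0\le\dots\le t_q\le t_0+1\}/\sim,$$
where $(s\cdot w;t_0,\dots,t_q)\sim(w;t_0+s,\dots,t_q+s)$ for $s\in\mathbb R$.

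This is a cocyclic space. The formulas are those for $X^{\bullet+1}$, except that $t_0$ becomes $t_0+1$ when placed at the end. Setting $t_0=0$ identifies its underlying cosimplicial space with $W\times\Delta^\bullet$.

Write $F_W=F(C^*W(\bullet))$ and $G_W=G(C^*W(\bullet))$. By (F1), the inclusion $C^*(W)\to F_W$ is a quasi-isomorphism. The projection from $W(\bullet)$ to the constant cocyclic space $Z$ gives a cochain map
$$j\colon C^*(Z)\subset C^*(Z)[[u]]\to G_W,\qquad \pi j=c^*.$$

*We claim that $j$ is a quasi-isomorphism.* The functor $Z\mapsto F_W\simeq C^*(W)$ is a theory over $B\mathbb T$. By (F2), so is $Z\mapsto G_W$. Applying Lemma 4 to the cone of $j$, we may assume that $Z$ is a point and $W=\mathbb T$.

Then $H^*(F_W)$ has basis $1,\theta$, where $\theta\in C^1(\mathbb T)$ is a cocycle with value 1 on the standard loop. In level zero, $B$ is the extra degeneracy, as in $B(a)=1[a]$. So, up to sign, $B\theta$ is the pullback of $\theta$ along
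$$W(1)\to W(0),\qquad(w;t_0,t_1)\mapsto(w;t_1).$$

Evaluate $q$-cochains in level $q$ on the simplex $\{0\}\times\Delta^q$. By the formula for $\partial\Delta^q$, these evaluations, with suitable signs, define a cochain map $F_W\to k$. It sends $1$ to $1$ and $B\theta$ to $\pm1$. Hence $[B\theta]=\pm1$.

The spectral sequence of the complete $u$-adic filtration of $G_W$ therefore has
$$E_1=k[u]\{1,\theta\},\qquad d_1(u^r\theta)=\pm u^{r+1}.$$
It follows that $H^*(G_W)=k\cdot1$, which proves the claim.

### Step 3. Evaluation of loops

Take $W=E\mathbb T\times LX$. Evaluating the loop at $t_0,\dots,t_q$ defines a cocyclic map $W(\bullet)\to X^{\bullet+1}$, and hence a cyclic map
$$C^*(X^{\bullet+1})\to C^*(W(\bullet)).\tag{2}$$

*We claim that (2) is a quasi-isomorphism on $F$.* This is a case of the Eilenberg–Moore theorem. We prove it by comparing theories over a base, in the spirit of [S].

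Given $(f_0,f_1)\colon Y\to X\times X$, let $P(Y)$ be the space of pairs $(y,\gamma)$, where $\gamma$ is a path from $f_0(y)$ to $f_1(y)$. Make $Y\times X^\bullet$ cosimplicial as follows. For $(y;x_1,\dots,x_q)$, put $x_0=f_0(y)$ and $x_{q+1}=f_1(y)$. The cofaces repeat one of $x_0,\dots,x_{q+1}$, and the codegeneracies omit one of $x_1,\dots,x_q$.

Evaluation of paths is a cosimplicial map $P(Y)\times\Delta^\bullet\to Y\times X^\bullet$. It induces
$$\Phi(Y):=F\big(C^*(Y\times X^\bullet)\big)\to F\big(C^*(P(Y)\times\Delta^\bullet)\big).\tag{3}$$
By (F1), the target is naturally quasi-isomorphic to $C^*(P(Y))$, so it is a theory over $X\times X$.

The source is also a theory. Its $q$th normalized level is a natural retract of $C^*(Y\times X^q)$, so the subcomplex $\Phi_r$ of levels $q\le r$ is a theory. The $q$th normalized level has cohomology $\widetilde H^*(Y_+\wedge X^{\wedge q})$. This vanishes below degree $2q$, that is, below total degree $q$. Hence $\Phi/\Phi_r$ has no cohomology in degrees at most $r$, for every $Y$. In any given degree, the axioms for $\Phi$ therefore follow from those for $\Phi_r$ with $r$ large.

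Now take $Y_0=X$, with $f_0$ constant and $f_1$ the identity. The space $P(Y_0)$ is contractible. The cosimplicial space $Y_0\times X^\bullet$ contracts to a point by the extra codegeneracy
$$(y;x_1,\dots,x_q)\mapsto(x_q;x_1,\dots,x_{q-1}).$$
So both sides of (3) have cohomology $k\cdot1$ for $Y_0$, and (3) preserves $1$. By Lemma 4 applied to its cone, (3) is a quasi-isomorphism for every $Y$.

For $Y=X$ and $f_0=f_1=\mathrm{id}$, we have $P(Y)=LX$ and $Y\times X^\bullet=X^{\bullet+1}$. Since $W\to LX$ is an equivalence, the claim follows.

### Conclusion

Every map in (1) and (2) is a quasi-isomorphism on $F$, and hence on $G$ by (F2). In level zero, (1) identifies $H^*(A)$ with $H^*(X)$, and (2) induces $e^*$. Step 2 identifies $\pi\colon H^*(G_W)\to H^*(F_W)$ with $c^*$. This proves Proposition 3 and completes the proof of the Theorem. ∎

## 4. Complements

**Integral models.** With $k=\mathbb Z$, Section 3 shows that $F$ and $G$ compute the integral cohomology of $LX$ and $LX_{h\mathbb T}$ for every $K$. It also gives a multiplicative model. For a simplicial dg algebra $M$, the complex $F(M)$ is an associative dg algebra under the shuffle product, and the quasi-isomorphisms
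$$F(C^*K^{\bullet+1})\leftarrow F(C^*X^{\bullet+1})\to F_W\leftarrow C^*(LX)$$
are multiplicative. This model differs from the one that [H1, §1.2] quotes from Dupont–Hess and Blanc. Neither is needed for the Theorem.

**Odd spheres.** Let $K=\Delta^{2n+1}/\partial\Delta^{2n+1}$ with $n\ge1$. Then $A$ is exterior on a class $z$ of degree $2n+1$. Write $\gamma_m=1[z|\cdots|z]$, with $m$ letters. We have $b=0$ and $B(z\gamma_{m-1})=\pm m\gamma_m$. The complex $J$ splits according to the total number $m$ of letters $z$.

- For $m=0$, the summand is $k[u]$.
- For $m=1$, it is acyclic.
- For $m\ge2$, it has basis $u^r\gamma_m$ and $u^rz\gamma_{m-1}$ with $r\ge1$. If $p\nmid m$, its cohomology is one class in degree $2nm+2$. If $p\mid m$, there is one class in every degree at least $2nm+2$.

By part (a), $H^*(TC(S^{2n+1};p);\mathbb F_p)$ has Poincaré series
$$1+\frac{t^{-1}}{1-t^2}+\sum_{m\ge1,\ p\nmid m}t^{2nm+1}+\sum_{m\ge1,\ p\mid m}\frac{t^{2nm+1}}{1-t}.$$
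For $p=2$ this agrees with the list in [H1, §3.2], except for the classes in degrees $-1$ and $0$. They are missing there because $1-2^m$ is reduced to $1$ even when $m=0$.
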